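# Line Graphs of Linear 3-Uniform Hypergraphs: the Exact Minimum Degree for a Finite Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among graphs of minimum degree at least $d$, the line graphs of linear $3$-uniform hypergraphs are characterized by finitely many forbidden induced subgraphs if and only if $d\ge 10$. This solves a problem of Skums, Suzdal and Tyshkevich. The same method answers a question of Zverovich on linear $k$-uniform hypergraphs.

## 1. INTRODUCTION

Ordinary line graphs are characterized by nine forbidden induced subgraphs [1]. For line graphs of linear $k$-uniform hypergraphs with $k\ge3$, no finite list suffices, but a degree condition can restore finiteness [6]. We determine the weakest minimum degree condition that does so for $k=3$.

Graphs are finite and simple, and $k\ge 3$. The *edge-degree* of an edge is the number of triangles containing it.

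**Definition 1.1.** A *$k$-cover* of a graph is a set of cliques of size at least two, called *blocks*, such that each edge lies in exactly one block and each vertex lies in at most $k$ blocks. We write $\mathscr L_k$ for the class of graphs having a $k$-cover.

The class $\mathscr L_k$ consists precisely of the line graphs of linear $k$-uniform hypergraphs [6], and it is closed under taking induced subgraphs. In the language of Hoffman graphs [9], the blocks play the role of fat vertices.

**Definition 1.2.** We say that $\mathscr L_k$ has a *finite characterization* in a class $\mathscr C$ if there is a finite set $\mathscr F$ of graphs such that a member of $\mathscr C$ belongs to $\mathscr L_k$ exactly when it has no induced subgraph in $\mathscr F$. Let $\delta_{\rm fis}$ be the least $d$ such that $\mathscr L_3$ has a finite characterization among graphs of minimum degree at least $d$. Let $\varepsilon(k)$ be the least $d$ such that $\mathscr L_k$ has one among graphs of minimum edge-degree at least $d$.

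Naik, Rao, Shrikhande and Singhi [6] proved $\delta_{\rm fis}\le69$, and Metelsky and Tyshkevich [4] lowered this to $19$. The best earlier bounds we know of are the following.

**Theorem 1.3** (Skums, Suzdal and Tyshkevich [7])**.** $6\le\delta_{\rm fis}\le16$.

Those authors asked for the exact value (see [5, §6.2]). Our main result provides it.

**Theorem 1.4.** $\delta_{\rm fis}=10$.

For $k\ge4$, no bound on the minimum degree gives a finite characterization [4], so the edge-degree is used instead. Following work of Jacobson, Kézdy and Lehel [3], Zverovich [10] proved $\varepsilon(k)\le 2k^2-3k+1$. He asked whether this can be improved, and the guess recorded in [5, §6.3] is that it cannot. We improve it for every $k$, and show that its order of magnitude is correct.

**Theorem 1.5.** *For every $k\ge3$,*
$$(k-3)^2+5\ \le\ \varepsilon(k)\ \le\ (k-1)^2+\left\lfloor \tfrac34k(k-1)\right\rfloor .$$

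Our method comes from Taniguchi [8], who bounded the order of the minimal forbidden subgraphs for a class of line graphs of Hoffman graphs. He compares covers of two overlapping subgraphs, identifies them on the overlap by a uniqueness theorem, and glues them. Our covers need not be unique. We prove instead that two covers differ only on pieces of bounded diameter, and that this is enough for gluing.

The proofs use no computer. They give a very large bound on the order of the forbidden graphs, and not an explicit list. We do not address the threshold for polynomial-time recognition, which is also asked for in [7].

## 2. FORBIDDEN GRAPHS OF UNBOUNDED ORDER

Put $q=k^2-k+2$. The first lemma is standard (cf. [3, 6]).

**Lemma 2.1.** *In a graph with a $k$-cover,*

1. *a vertex outside a block has at most $k$ neighbours in that block;*
2. *every clique with at least $q$ vertices is contained in a block.*

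*Proof.* The edges from an outside vertex to a block lie in distinct blocks, which gives (1). In (2), some block through a fixed vertex of the clique contains at least $k+1$ of its vertices. By (1), it contains all of them. ∎

Say that $G$ is *$n$-locally in $\mathscr L_k$* if all its induced subgraphs with at most $n$ vertices belong to $\mathscr L_k$.

A member of $\mathscr L_k$ is an induced subgraph of members with arbitrarily large minimum degree and edge-degree: add new vertices to each block, treating isolated vertices as blocks. So, for the classes in Definition 1.2, the set $\mathscr F$ cannot meet $\mathscr L_k$. Hence a finite characterization exists if and only if, for some $n$, every graph of the class that is $n$-locally in $\mathscr L_k$ belongs to $\mathscr L_k$.

**Proposition 2.2.** *For every $n$, some $9$-regular graph of minimum edge-degree $4$ is $n$-locally in $\mathscr L_3$ but is not in $\mathscr L_3$.*

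*Proof.* Let $\Gamma$ be the prism over a cycle of odd length greater than $\max\{n,3\}$. It is cubic, triangle-free and not bipartite, and any $n$ of its edges form a bipartite graph. Let $G$ have vertex set $E(\Gamma)\times\{0,1\}$, with distinct vertices $(e,i)$ and $(f,j)$ adjacent when $e\cap f\ne\emptyset$. Then $G$ is $9$-regular with minimum edge-degree $4$. Each vertex $p$ of $\Gamma$ gives a $6$-clique $X_p=\{(e,i): p\in e\}$.

Suppose $G$ has a $3$-cover, and let $e=pp'$ be an edge of $\Gamma$. No edge joins the two $4$-sets $X_p\setminus X_{p'}$ and $X_{p'}\setminus X_p$. Hence one of them, say the first, lies in a single block through $(e,0)$. By Lemma 2.1(1) this block contains $(e,1)$, so it equals $X_p$. Since $|X_p\cap X_{p'}|=2$, exactly one of $X_p,X_{p'}$ is a block. This makes $\Gamma$ bipartite, a contradiction.

Now take at most $n$ edges of $\Gamma$, and properly colour the graph they form black and white. For a white vertex $p$, take $X_p$. For a black vertex whose edges in $\Gamma$ are $e,f,g$, take the four triangles $\{(e,i),(f,j),(g,l)\}$ with $i+j+l$ even. Restricted to the vertices of $G$ over the chosen edges, these cliques give a $3$-cover. ∎

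The next construction refines the attachment of $k-3$ large cliques used in [4].

**Proposition 2.3.** *For every $n$, some graph of minimum edge-degree at least $(k-3)^2+4$ is $n$-locally in $\mathscr L_k$ but is not in $\mathscr L_k$.*

*Proof.* Start with the graph $G$ above. For each vertex $v$ and each $1\le i\le k-3$, add a clique $K(v,i)$ consisting of $v$, of $q$ private new vertices, and of one new vertex shared with $K(u,j)$ for each neighbour $u$ of $v$ in $G$ and each $j$. Every edge now lies in at least $(k-3)^2+4$ triangles.

The new cliques are maximal, so by Lemma 2.1(2) they are blocks of any $k$-cover. The remaining blocks would give a $3$-cover of $G$, so no $k$-cover exists. On a set of at most $n$ vertices, however, the restrictions of the new cliques and a $3$-cover of the part in $G$ form a $k$-cover. ∎

## 3. SOME LEMMAS ON PARTIAL COVERS

A *large clique* is a maximal clique with at least $q$ vertices. Let $G^\circ$ be obtained from $G$ by deleting the edges of all large cliques, and let $B(v,r)$ be the ball of radius $r$ about $v$ in $G^\circ$.

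Degree conditions are lost on passing to subgraphs. We therefore use the following notion, which is close to the local fragments of [2].

**Definition 3.1.** A *partial cover* $P$ on $U\subset V(G)$ assigns to each $u\in U$ a set $P(u)$ of at most $k$ cliques of $G$ through $u$, each of size at least two, such that

- (i) every edge of $G$ at $u$ lies in exactly one member of $P(u)$;
- (ii) every large clique through $u$ belongs to $P(u)$;
- (iii) if $L\in P(u)$ and $v\in L\cap U$, then $L\in P(v)$.

By (i) and (ii), if $L\in P(u)$ is not large, then its edges at $u$ belong to $G^\circ$. A partial cover on $V(G)$ gives a $k$-cover.

**Lemma 3.2.** *Let $m\ge1$, and let $G$ be $2kqm$-locally in $\mathscr L_k$. Then two large cliques share at most one vertex, $G^\circ$ has maximum degree at most $k(q-2)$, and every set of at most $m$ vertices carries a partial cover.*

*Proof.* By Lemma 2.1, $K_{q+2}$ minus an edge is not in $\mathscr L_k$. So a vertex outside a large clique $K$ has fewer than $q$ neighbours in $K$. Consequently, if $|K\cap X|\ge q$, then $K\cap X$ is a block of every $k$-cover of $G[X]$, and it lies in no other large clique. Applying this to sets $X$ of size at most $2kq$, we see that two large cliques share at most one vertex, and that no vertex lies in $k+1$ of them.

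If $u$ had $k(q-2)+1$ neighbours in $G^\circ$, a $k$-cover of the subgraph induced by $u$ and these neighbours would have a block through $u$ of size at least $q$. This block lies in a large clique, which is impossible.

Given $U$ with $|U|\le m$, let $X$ consist of $U$, its neighbours in $G^\circ$, and $q$ vertices of each large clique meeting $U$. Then $|X|\le2kqm$. Take a $k$-cover of $G[X]$, and replace $K\cap X$ by $K$ for each large clique $K$ meeting $U$. The resulting cliques through the vertices of $U$ form a partial cover. ∎

Let $P$ and $Q$ be partial covers on the same set $W$. The *rows* at $v\in W$ are the members of $P(v)\setminus Q(v)$, and the *columns* at $v$ are the members of $Q(v)\setminus P(v)$. A *line* is a row or a column. By (iii), a row is a row at each of its vertices in $W$, and likewise for columns. Two rows, or two columns, at $v$ have only $v$ in common.

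The rows at $v$ and the columns at $v$ have the same union. The *difference graph* $D$ has vertex set $W$, and two vertices are adjacent in $D$ when they lie in a common row, or equivalently in a common column. Every edge of $D$ is an edge of $G^\circ$.

The *table* at $v$ is the matrix whose entry in row $L$ and column $M$ is $|L\cap M|-1$. The *sum* of a line is the sum of its entries, which is one less than its size.

**Lemma 3.3.** *Let a row $L$ and a column $M$ be contained in $W$. If $u\in M\setminus L$, then the vertices of $L\cap M$ lie in distinct rows at $u$. The same holds with rows and columns interchanged. In particular, $|L\cap M|\le k$.*

*Proof.* Each vertex of $L\cap M$ lies in a row at $u$. That row differs from $L$, so it meets $L$ only once. The last assertion follows because $L\neq M$. ∎

Call $G$ *$r$-rigid* if, for every vertex $o$ and any two partial covers on $B(o,r)$, the component of $o$ in their difference graph is contained in $B(o,r-1)$. This property replaces the uniqueness of covers in [8].

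**Lemma 3.4.** *Let $n=2kq(kq)^{r+1}$. An $r$-rigid graph $G$ that is $n$-locally in $\mathscr L_k$ belongs to $\mathscr L_k$.*

*Proof.* By Lemma 3.2, each ball $B(v,r+1)$ has at most $(kq)^{r+1}$ vertices and carries a partial cover. Assign distinct powers of $2$ as weights to all pairs $(x,S)$, where $S$ is a set of cliques through $x$. The weight of a partial cover $P$ is the total weight of the pairs $(x,P(x))$. Let $P_v$ be the partial cover on $B(v,r+1)$ of least weight.

We claim that $P_u(u)=P_v(u)$ for every edge $uv$ of $G^\circ$. Restrict $P_u$ and $P_v$ to $B(u,r)$, and let $T$ be the component of $u$ in their difference graph. Since $T\subset B(u,r-1)$, every line at a vertex of $T$ is contained in $T$. Thus, for $x\in T$, a member of $P_u(x)\cup P_v(x)$ not contained in $T$ belongs to both sets.

It follows that exchanging the values of $P_u$ and $P_v$ on $T$ preserves (iii), and produces partial covers on the two original balls. If $P_u(u)\ne P_v(u)$, the two weights on $T$ differ, so the exchange lowers the weight of $P_u$ or of $P_v$. This proves the claim.

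Put $P(v)=P_v(v)$ for all $v$. Conditions (i) and (ii) hold. Let $L\in P(v)$ and $u\in L\setminus\{v\}$. If $L$ is large, then $L\in P(u)$. Otherwise $uv$ is an edge of $G^\circ$, and $L\in P_v(u)=P(u)$. So $P$ is a partial cover on $V(G)$. ∎

## 4. MAIN THEOREM: MINIMUM DEGREE TEN

In this section $k=3$, and $G$ has minimum degree at least $10$. We aim to show that $G$ is $30$-rigid. Fix two partial covers $P,Q$ on $B(o,30)$, and **suppose that some vertex $o'$ has distance $22$ from $o$ in $D$.** We derive a contradiction.

Adjacency and distance now refer to $D$. We only examine vertices within distance $28$ of $o$, so their lines lie in $B(o,30)$ and are cliques of $D$. All table entries are at most $2$.

Call a vertex *heavy* if it has three rows or three columns. All edges of $G$ at a heavy vertex belong to $D$, so the entries of its table add up to at least $10$.

**Lemma 4.1.** *A line at a vertex within distance $22$ of $o$ has at most five vertices.*

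*Proof.* By symmetry we consider a row $L$ with six or seven vertices. At each of its vertices, its entries are $2,2,1$ or $2,2,2$, respectively. Lemma 3.3 gives the following.

($*$) If $w\notin L$ lies in a column meeting $L$ in three vertices, then all three rows at $w$ meet $L$. So $w$ has no neighbour at distance $2$ from $L$.

If $|L|=7$, then ($*$) applies to every vertex at distance $1$ from $L$, and the component has diameter at most $3$. This excludes lines of size seven at all vertices within distance $25$ of $o$.

Let $|L|=6$, and measure distances from $L$. As the component has diameter greater than $5$, there is a path $w,x,y$ whose vertices have distances $1,2,3$. The row $C$ through $w$ and $x$ misses $L$.

Let $z$ be any vertex of $C$ at distance $1$. By ($*$), it lies in a column $M_z$ meeting $L$ in exactly two vertices $u,u'$. The rows at $z$ are $C$ and two rows $A\ni u$, $A'\ni u'$. The other columns at $u$ and $u'$ meet $L$ in three vertices, so ($*$) applies to every vertex of $(A\cup A')\setminus M_z$. Hence *every column at $z$ containing a vertex at distance $2$ is contained in $C$.*

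In particular, the column $S$ through $w$ and $x$ is contained in $C$. The column through $x$ and $y$ is not. If a second column at $x$ were contained in $C$, then $x$ would be heavy with column sums at most $2,2,5$, which is impossible. Therefore all vertices of $C$ at distance $1$ lie in $S$. This gives $M_w\cap C=\{w\}$, so $M_w$ has sum at most $4$.

Since $S\ne C$, there is a vertex $x'\in C\setminus S$, necessarily at distance $2$. The column through $w$ and $x'$ is also contained in $C$. So $w$ is heavy with column sums at most $4,2,2$, a contradiction. ∎

Let $I_t$ be the set of vertices at distance $t$ from $o$ and $22-t$ from $o'$, and let $I=\bigcup_t I_t$. We record two facts about lines at vertices of $I$.

**(A)** A heavy vertex has three rows and three columns, each of sum between $2$ and $4$. This follows from Lemma 4.1.

**(B)** A line of size five meets exactly two lines of the other kind in three vertices. These two *triples* share one vertex, the *centre*. The nonzero entries of the line are $2,2$ at the centre and $2,1,1$ at its other vertices. Indeed, each of the five vertices lies in a triple, and two triples share at most one vertex.

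The *height* of a vertex $v$ is $22-d(v,o')$. A line at $v$ is *rising* if it contains a vertex higher than $v$. A line containing a vertex lower than $v$ is not rising at $v$. Every vertex of $I\setminus\{o'\}$ has a rising row and a rising column, and its higher neighbours belong to $I$.

**(C)** Let $v\in I_t$ with $t\le20$. If exactly one of a row $L$ and a column $M$ at $v$ is rising, then all vertices of $L\cap M$ have height $t$, and the corresponding entry is at most $1$.

The statement about heights is clear. If $|L\cap M|=3$, apply Lemma 3.3 to a higher neighbour of $v$ in the rising line. That neighbour has no rising row or no rising column, which is impossible.

Call a vertex *thin* if it has exactly one rising row and exactly one rising column.

**Lemma 4.2.** *No vertex of $I_t$ with $t\le12$ is thin.*

*Proof.* Let $v\in I$ be thin, of height at most $18$, with rising row $L$ and rising column $M$. Its *signature* is
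$$(a,b)=(|M\setminus L|,\ |L\setminus M|)\ne(0,0).$$
By (C), the vertices counted by $a$ and $b$ have the same height as $v$.

Let $w$ be a higher neighbour of $v$, so $w\in L\cap M$. Choose a higher neighbour $x$ of $w$, and let $L',M'$ be the row and column through $w$ and $x$. The vertices counted by $a$ and $b$ lie in neither $L'$ nor $M'$. So $w$ has a third row or a third column, and is heavy. Its table has the form
$$
\begin{array}{c|ccc}
 & M&N&M'\\ \hline
L& e&b&0\\
K& a&s&a'\\
L'&0&b'&e'
\end{array}
\tag{1}
$$

**Claim 1.** *If $a=0$, then $b=2$, and $x$ is thin with both entries of its signature positive. The same holds with $a$ and $b$ interchanged.*

Column $M$ has sum at most $2$, so $N$ and $M'$ have sum $4$. Thus $a'=e'=2$, and $K$ is rising at $w$ by (C). Column $N$ contains $L\setminus M\neq\emptyset$, so it is not rising at $w$. By (C), $s,b'\le1$. Hence $b=2$ and $s=b'=1$.

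Let $z$ be the vertex of $L'\cap N$ other than $w$. It has the same height as $w$. By Lemma 3.3, each of the two rows at $z$ other than $L'$ contains a vertex of $L\setminus M$, so neither is rising at $z$. Let $N'$ be the column through $x$ and $z$. Then every vertex of $N'\setminus L'$ is lower than $x$.

The columns $M'$ and $N'$ are distinct and not rising at $x$, so $x$ is heavy. Let $M''$ be its rising column, $L''$ a rising row, and $K'$ its remaining row. The column $M'$ has size five and centre $w$. By (B), the table at $x$ is
$$
\begin{array}{c|ccc}
 & M'&N'&M''\\ \hline
L'& 2&1&0\\
K'& 1&\sigma&\alpha\\
L''&1&0&\eta
\end{array}
$$
The first and last rows have sum at most $3$. So $\sigma+\alpha=3$, and both terms are positive. Since $\sigma>0$, the row $K'$ is not rising at $x$. Thus $x$ is thin with signature $(\alpha,1)$.

**Claim 2.** *If $a,b\ge1$ and $v$ has height at most $17$, then $w$ is thin with signature $(1,1)$.*

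Both $K$ and $N$ contain vertices lower than $w$. So $w$ is thin with signature $(a',b')$, and $a',b'\le1$ by (C). Claim 1, applied to $w$, shows that neither is zero.

Now suppose the lemma fails. The two claims give a path $v_0,v_1,v_2,v_3$ of increasing heights, all at most $18$, in which each vertex is thin with signature $(1,1)$. Let $L_i,M_i$ be the rising lines at $v_i$, and write $L_i\setminus M_i=\{z_i\}$. Then $z_i$ has the height of $v_i$. For $i=1,2,3$, the table (1) at $v_i$ must be
$$\begin{pmatrix}2&1&0\\1&2&1\\0&1&2\end{pmatrix}.$$
Its middle column contains $z_{i-1}$ and $z_i$, so these vertices are adjacent.

By (B), the middle column at $v_2$ has triples $\{v_2,g,g'\}$ and $\{z_1,z_2,g\}$ for some $g,g'$. Let $R$ be the row containing the second triple. By Lemma 3.3, for $i=1,2$, the rows at $z_i$ are $L_i$, $R$, and a row $R_i\ni g'$.

Both $L_1$ and $R$ are rising at $z_1$. So $z_0\in R_1$, and $g'$ is not higher than $z_1$. Therefore neither $R$ nor $R_2$ is rising at $z_2$, which forces $z_3\in L_2$. But $z_3\in L_3\setminus\{v_3\}$ and $L_2\cap L_3=\{v_3\}$, a contradiction. ∎

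We can now prove the main result.

*Proof of Theorem 1.4.* Proposition 2.2 gives $\delta_{\rm fis}\ge10$. By Lemma 3.4, it remains to refute the supposition made at the start of this section.

Call a line at $v$ *falling* if it contains a vertex closer to $o$ than $v$ is. At a vertex of $I$, no line is both rising and falling. The proof of Lemma 4.2 also applies with $o$ and $o'$ interchanged. So a vertex of $I_{10}\cup I_{11}\cup I_{12}$ has at least three rising and at least three falling lines. It is therefore of one of two types:

- *Type I:* two falling rows, one rising row, one falling column, two rising columns.
- *Type II:* the same with rows and columns interchanged.

The *single lines* at such a vertex are the row and the column that are alone in their direction. Interchanging $P$ and $Q$ exchanges the two types. Interchanging both $P,Q$ and $o,o'$ preserves them.

Let $v\in I_{11}$ be of type I, with falling rows $L_1,L_2$, rising row $L$, falling column $M$, and rising columns $M_1,M_2$. Choose $p_i\in L_i\cap I_{10}$. Necessarily $p_i\in M$. Call a vertex other than $v$ in some $L_i\cap M_j$ a *side vertex*. Side vertices have neighbours in $I_{10}$ and $I_{12}$, so they belong to $I_{11}$. By (C), each $L_i\cap M_j$ contains at most one of them.

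**Claim 1.** *If $L_i$ contains a side vertex, then $M\setminus L_i\subset I_{10}$.*

The columns joining $p_i$ to $v$ and to the side vertex are distinct and rising at $p_i$. So $p_i$ is of type I, and its rows other than $L_i$ are falling. A vertex of $M\setminus L_i$ lies in one of those rows and is adjacent to $v$. Hence it belongs to $I_{10}$.

**Claim 2.** *The sums of $L_1$ and $L_2$ add up to at most $6$.*

We may assume that $L_1$ has sum $4$. It then contains two side vertices and the triple $L_1\cap M$. Choose $y\ne v$ in this triple that is not the centre of $L_1$. By (B), the vertex $v$ and the two side vertices lie in three distinct columns at $y$.

If $L_2$ contained a side vertex, Claim 1 would give $y\in I_{10}$. All three columns at $y$ would then be rising, although $y$ has a falling column. So $L_2$ has no side vertex, and its sum is at most $2$.

**Claim 3.** *At every vertex of $I_{11}$, both single lines have size five.*

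As $v$ is heavy, Claim 2 shows that $L$ has sum $4$. The other cases follow from the two symmetries above.

The set $I_{11}$ is nonempty, so by symmetry we may assume that it contains a vertex $v$ of type I. At most eight neighbours of $v$ lie in $L\cup M$, so there are at least two side vertices. Two of them lie in different rows or in different columns at $v$. By the second symmetry, we may assume that both $L_1$ and $L_2$ contain one.

Claim 1 now gives $M\setminus\{v\}\subset I_{10}$, so $M\cap L=\{v\}$. Since $|M|=5$, both $L_1\cap M$ and $L_2\cap M$ have three vertices. By Claim 2, $|L_1|=4$.

Let $x\in I_{11}$ be the side vertex in $L_1$. By Lemma 3.3, the two vertices of $L_1\cap M\cap I_{10}$ lie in distinct columns at $x$. So $x$ has two falling columns and is of type II. Its falling row $L_1$ is then a single line of size four, contrary to Claim 3.

Thus the component of $o$ in $D$ is contained in $B(o,21)$, and $G$ is $30$-rigid. ∎

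## 5. THE EDGE-DEGREE BOUND

*Proof of Theorem 1.5.* The lower bound follows from Proposition 2.3. For the upper bound, let $G$ have minimum edge-degree at least $(k-1)^2+\lfloor\frac34k(k-1)\rfloor$. Suppose $G$ is $n$-locally in $\mathscr L_k$, with $n$ as in Lemma 3.4 for $r=6$. It suffices to show that $G$ is $6$-rigid.

Take two partial covers $P,Q$ on $B(o,6)$, and suppose that $o=v_0,v_1,\dots,v_4$ is a shortest path in $D$. For $0\le i\le3$, let $L_i$ be the row through $v_i$ and $v_{i+1}$, and put
$$\Delta_i=k(k-1)-(|L_i|-1).$$

A common neighbour in $G$ of $v_i$ and $v_{i+1}$ outside $L_i$ lies in some $X\in P(v_i)\setminus\{L_i\}$ and some $Y\in P(v_{i+1})\setminus\{L_i\}$. The cliques $X$ and $Y$ are distinct and share at most one vertex. This follows from Lemma 3.2 if both are large, and from Definition 3.1 otherwise. Hence $v_iv_{i+1}$ has edge-degree at most $|L_i|-2+(k-1)^2$, and so
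$$\Delta_i<\tfrac14k(k-1). \tag{2}$$

Add zero columns so that every table has $k$ columns. All entries are at most $k-1$. Let $\mathcal S$ be the set of rows meeting both $L_1\setminus\{v_2\}$ and $L_2\setminus\{v_2\}$.

**Claim 1.** $|\mathcal S|\ge(k-1)\bigl(k(k-1)-\Delta_1-\Delta_2\bigr)$.

Let $s_j$ and $s'_j$ be the entries of $L_1$ and $L_2$ in column $j$ at $v_2$. A vertex of $L_1\setminus\{v_2\}$ and a vertex of $L_2\setminus\{v_2\}$ in the same column lie in a member of $\mathcal S$, and distinct pairs give distinct members. Since $(k-1-s_j)(k-1-s'_j)\ge0$,
$$|\mathcal S|\ge\sum_j s_js_j'\ge(k-1)\sum_j\bigl(s_j+s_j'-(k-1)\bigr),$$
which is the stated bound.

**Claim 2.** *At most $(k-1)\Delta_0$ members of $\mathcal S$ miss $L_0$, and at most $(k-1)\Delta_3$ miss $L_3$.*

Let $t_j$ be the entry of $L_0$ in column $j$ at $v_1$. This column contains at most $k-1$ vertices of $L_1\setminus\{v_1\}$. By Lemma 3.3, each of them lies in at least $t_j+1$ rows meeting $L_0$, and so in at most $k-1-t_j$ rows missing $L_0$. Summing over $j$ gives the first bound. The second follows in the same way at $v_3$.

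By (2), $\Delta_0+\Delta_1+\Delta_2+\Delta_3<k(k-1)$. So some member of $\mathcal S$ meets both $L_0$ and $L_3$. Then $v_0$ and $v_4$ have distance at most $3$ in $D$, a contradiction. Hence the component of $o$ lies in $B(o,3)$, and $G$ is $6$-rigid. ∎
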